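\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\ps}{\mathsf{p}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks

\begin{document}
\title{Classical freeness of the boundary minimal $\mathcal{W}_3$ algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the minimal model $\mathcal{W}_3(3,p)$ is classically free for every $p$ prime to $3$. Thus its vacuum character is the Hilbert series of the arc space of an explicit fat point in the plane. This settles the Schur index part of a conjecture of Kang, Lawrie and Song for the Argyres--Douglas theories $(\mathrm{A}_2,\mathrm{A}_{p-4})$ with $3\nmid p$. The proof rests on a new family of Nahm sum identities for the principal characters of the vacuum modules of $\mathrm{A}_2^{(1)}$. The sum-sides arise by truncating an infinite level identity. We evaluate their finite versions by comparison with a module for a rational Cherednik algebra.
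\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The second Rogers--Ramanujan identity
\begin{align}
\sum_{n\geq 0}\frac{q^{n^2+n}}{(q)_n}=\frac{1}{\theta(q^2;q^5)}
\label{eqn:RR}
\end{align}
can be read as a statement in commutative algebra. Its sum-side is the Hilbert series of $\CC[x_0,x_1,\dots]$ modulo the coefficients of $(\sum_k x_kt^k)^2$, where $x_k$ has weight $k+2$. Its product-side is the vacuum character of the $(2,5)$ Virasoro minimal model. Replacing the square by a higher power leads to the Andrews--Gordon identities and the $(2,2k+1)$ models; see Feigin and Frenkel \cite{FeiFre} and Bruschek, Mourtada and Schepers \cite{BMS}.

We write $(a)_n=(a;q)_n=\prod_{0\leq t<n}(1-aq^t)$ and $\theta(a;q)=(a;q)_\infty(q/a;q)_\infty$. Several arguments in $\theta$ denote a product. Gaussian binomials are in base $q$ unless another base is shown, and $1/(q)_n=0$ for $n<0$.

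For $A=\CC[x,y]/\mathfrak{a}$, the \emph{arc algebra} $J(A)$ is the quotient of $\CC[x_k,y_k: k\geq 0]$ by the coefficients of all series
\begin{align*}
f\Big(\sum_k x_kt^k,\sum_k y_kt^k\Big),\qquad f\in\mathfrak{a}.
\end{align*}
We give $x_k$ weight $k+2$ and $y_k$ weight $k+3$. Arc algebras of other commutative algebras are defined in the same way. Every vertex algebra $V$ has a canonical filtration with commutative associated graded $\gr V$, and there is a surjection
\begin{align}
J(R_V)\longrightarrow \gr V,\qquad R_V=V/C_2(V);
\label{eqn:surj}
\end{align}
see \cite{Li,Ara-C2}. One calls $V$ \emph{classically free} if \eqref{eqn:surj} is an isomorphism.

Van Ekeren and Heluani \cite{EkeHel} showed that the only classically free Virasoro minimal models are the models $(2,2k+1)$. The analogues of these in higher rank are the boundary minimal models $\mathcal{W}_r(r,p)$. By the proposal of C\'ordova and Shao \cite{CorSha}, their vacuum characters are the Schur indices of the Argyres--Douglas theories $(\mathrm{A}_{r-1},\mathrm{A}_{p-r-1})$. Xie and Yan \cite{XieYan} predicted their $C_2$-algebras. Kang, Lawrie and Song \cite{KLS} conjectured that such indices are Hilbert series of arc spaces of fat points, and tested this in examples. To our knowledge, classical freeness has not been proved for all $p$ for any $r>2$. We prove it for $r=3$.

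Throughout, $p\geq 4$ is prime to $3$ and
\begin{align*}
\ell=p-3,\qquad \kappa=\frac{\ell}{3},\qquad M=\ell-1,\qquad m=\Big\lfloor \frac M3\Big\rfloor,\qquad C=\frac{(\ell+1)(\ell+2)}{6}.
\end{align*}
Define $\gamma_k\in\CC[x,y]$ by the expansion at $u=\infty$
\begin{align}
(u^3+xu+y)^{\kappa}=\sum_{k\geq 0}\gamma_k(x,y)\,u^{\ell-k}.
\label{eqn:gamma}
\end{align}
We shall be concerned with the two fat points
\begin{align*}
A=\CC[x,y]/(\gamma_{\ell+1},\gamma_{\ell+2}),\qquad \bar A=\CC[x,y]/(x^iy^j: i+3j\geq \ell),
\end{align*}
and with the product
\begin{align*}
\chi_p=\frac{(q^p;q^p)_\infty^2\,\theta(q,q,q^2;q^p)}{(q)_\infty^2}.
\end{align*}
This product is the principal character $\chi(\Omega(\ell\Lambda_0))$ for $\mathrm{A}_2^{(1)}$. It is also the vacuum character of $\mathcal{W}_3(3,p)$ \cite{FKW,Ara-rep}.

\begin{thm}\label{thm:main}
Let $p\geq 7$ and let $V=\mathcal{W}_3(3,p)$. Then $R_V\cong A$, and $V$ is classically free. Moreover,
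\begin{align*}
\Hilb J(A)=\Hilb J(\bar A)=\chi_p.
\end{align*}
\end{thm}

The two omitted cases are known: $\mathcal{W}_3(3,4)$ is trivial and $\mathcal{W}_3(3,5)$ is the $(2,5)$ Virasoro model.

The identity that plays the part of \eqref{eqn:RR} is the following. Put $b(i)=\lfloor (M-i)/3\rfloor+1$.

\begin{thm}\label{thm:identity}
With $r_{M+1}=s_{m+1}=0$, we have
\begin{align}
\sum_{\substack{r_1\geq\cdots\geq r_M\geq 0\\ s_1\geq\cdots\geq s_m\geq 0}}
\frac{q^{\sum_{i=1}^M(r_i^2+r_i+r_is_{b(i)})+\sum_{b=1}^m(s_b^2+2s_b)}}
{\prod_{i=1}^M(q)_{r_i-r_{i+1}}\prod_{b=1}^m(q)_{s_b-s_{b+1}}}=\chi_p.
\label{eqn:identity}
\end{align}
\end{thm}

For $p=5$ this is \eqref{eqn:RR}. For $p=10$ it reads
\begin{align*}
\sum \frac{q^{\sum_{i=1}^6(r_i^2+r_i)+s_1^2+s_2^2+2s_1+2s_2+s_2(r_1+r_2+r_3)+s_1(r_4+r_5+r_6)}}
{(q)_{r_1-r_2}\cdots(q)_{r_5-r_6}(q)_{r_6}(q)_{s_1-s_2}(q)_{s_2}}
=\frac{1}{\theta(q^2,q^3,q^3,q^4,q^4,q^5;q^{10})}.
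\end{align*}

Other sum-sides for $\chi_p$ are known. Andrews, Schilling and Warnaar \cite{ASW} found sums for $\chi_p/(q)_\infty$. Kanade and Russell \cite{KanRus} extended these, in part conjecturally, to all $\mathrm{A}_2^{(1)}$ characters; see \cite{CNTW} for recent progress. Warnaar \cite{War} gave manifestly non-negative sums for $\chi_p$, and quadruple sums for $p=7$ go back to Feigin, Foda and Welsh \cite{FFW}. Huang, Lau and Ono \cite{HLO} recently obtained non-negative sums for balanced profiles in every rank. What we need in addition is that the sum bounds an arc algebra. This is a property of \eqref{eqn:identity}, and we know of no way to derive \eqref{eqn:identity} for general $p$ from the earlier identities.

Our approach shares two ideas with \cite{KanRus}. The first is to produce sums at finite level by truncating identities at infinite level. The second is to refine the problem by a bound $n$. In \cite{KanRus} the bound is on the largest part of a cylindric partition; here it is on the number of jets.

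In Section \ref{sec:inf} we realize an infinite level identity as a triangular basis of a polynomial ring. In Section \ref{sec:trunc} we truncate it to a basis of $\bar A^{\otimes n}$, in the setting of the fusion products of Feigin and Loktev \cite{FeiLok}. In Section \ref{sec:cher} we recall a ring whose Hilbert series is known from the work of Etingof, Gorsky and Losev \cite{EGL}. In Section \ref{sec:sumprod} we transfer our basis to a fibre of that ring. This yields an inequality between two polynomials, and a computation of their derivatives at $q=1$ turns it into an equality. A reflection then gives Theorem \ref{thm:identity}. Section \ref{sec:W3} proves Theorem \ref{thm:main}.

The ring of Section \ref{sec:cher}, and the expectation that it has a hidden reflection symmetry, occur in work of Gorsky, Gukov and Sto\v{s}i\'c \cite{GGS} on coloured knot homology. For one variable, the subalgebras generated by the first $n$ jets were studied by Ait El Manssour and Pogudin \cite{AitPog}.

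\section{Infinite level}\label{sec:inf}

\subsection{Currents}
Fix $n\geq 1$ and distinct complex numbers $z_1,\dots,z_n$. In $\CC[X_a,Y_a:1\leq a\leq n]$ define the \emph{currents}
\begin{align*}
X[\varphi]=\sum_a z_a^\varphi X_a,\qquad Y[\varphi]=\sum_a z_a^\varphi Y_a\qquad(\varphi\geq 0).
\end{align*}
The \emph{depth} of a monomial in the currents is the sum of its indices. A polynomial has depth at most $\varphi$ if it is a combination of monomials of depth at most $\varphi$. The currents with $\varphi<n$ are free generators, and the other currents are linear combinations of them. Hence the associated graded of $\CC[Y_1,\dots,Y_n]$ for the depth filtration has character
\begin{align}
\prod_{0\leq\varphi<n}\frac{1}{1-Y\tau^\varphi},
\label{eqn:free}
\end{align}
where $Y$ records the degree and $\tau$ the depth.

\subsection{A triangular basis}
The infinite level identity that we use is
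\begin{align}
\sum_{n=s_0\geq s_1\geq s_2\geq\cdots}\ \prod_{b\geq 1}z^{s_b}q^{s_b^2}\qbin{s_{b-1}}{s_b}=\frac{1}{(zq)_n},
\label{eqn:inf}
\end{align}
where the sequences are eventually zero; see \cite[Section 2]{KanRus}.

The \emph{shape} of a monomial $Y^{\mathbf j}=Y_1^{j_1}\cdots Y_n^{j_n}$ is the sequence $s_b=\#\{a:j_a\geq b\}$. We put $|s|=\sum_{b\geq1}s_b$. We order shapes with the same $|s|$ by the dominance order on the decreasing rearrangements of $\mathbf j$.

\begin{lem}\label{lem:Y}
For every shape $s$ there is a set $\mathcal{Y}_s$ of homogeneous polynomials of degree $|s|$ in $Y_1,\dots,Y_n$, each labelled by an upper bound for its depth, with the following properties.
\begin{enumerate}
\item The generating function of the labels is $\prod_{b\geq 1}\tau^{s_b(n-s_b)}\qbin{s_{b-1}}{s_b}_{1/\tau}$.
\item The elements of $\mathcal{Y}_s$ involve only monomials of shape $\succeq s$. Their components of shape $s$ form a basis of the span of the monomials of shape $s$.
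\end{enumerate}
\end{lem}

\begin{proof}
We construct the dual basis. A homogeneous element of degree $j$ and depth at most $\varphi$ is the same thing as a sum
\begin{align*}
\sum_{|\mathbf j|=j}F(z^{\mathbf j})\frac{Y^{\mathbf j}}{j_1!\cdots j_n!}.
\end{align*}
Here $F$ is a symmetric polynomial of degree at most $\varphi$ in $j$ variables, and $z^{\mathbf j}$ is the list in which $z_a$ occurs $j_a$ times. Identify the graded dual with $\CC[\eta_1,\dots,\eta_n]$ by $\langle\eta^{\mathbf j},F\rangle=F(z^{\mathbf j})$. If two homogeneous functionals kill all $F$ of degree less than $d$ and $d'$ respectively, then their product kills all $F$ of degree less than $d+d'$.

For a homogeneous symmetric polynomial $h$ in $K$ variables, put
\begin{align*}
\mu_{K,h}=\sum_{\substack{S\subseteq\{1,\dots,n\}\\|S|=K}}\frac{h(z_S)}{\prod_{a\in S,\,a'\notin S}(z_a-z_{a'})}\prod_{a\in S}\eta_a.
\end{align*}
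(These are the minuscule monopole operators of \cite{BFN}.) For homogeneous $F$, the expression $\langle\mu_{K,h},F\rangle$ is a polynomial in the $z_a$ of degree $\deg(hF)-K(n-K)$. So it vanishes when this number is negative.

Given $s$, consider the products $\prod_b\mu_{s_b,h_b}$, where $h_b$ runs over the Schur polynomials in $s_b$ variables with at most $s_{b-1}-s_b$ columns. Label such a product by
\begin{align*}
d=\sum_b\big(s_b(n-s_b)-\deg h_b\big).
\end{align*}
It kills all $F$ of degree less than $d$, and the labels have the generating function stated in (1).

The product involves only monomials of shape $\preceq s$. Those of shape $s$ correspond to flags $S_1\supseteq S_2\supseteq\cdots$. The coefficient of such a monomial is $\prod_b h_b(z_{S_b})$, times a non-zero number depending only on the flag. For fixed $S_{b-1}$, the allowed $h_b$ form a basis of the functions of $S_b\subseteq S_{b-1}$, because a compound of a Vandermonde matrix is invertible. Varying the last set of the flag first, we see that the components of shape $s$ form a basis. So our products, taken over all $s$, form a triangular basis of the dual.

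By \eqref{eqn:inf} with $q=1/\tau$ and $z=Y\tau^n$, the generating function of all the labels is \eqref{eqn:free}. Counting dimensions, the products with $d>\varphi$ therefore span the annihilator of the elements of depth at most $\varphi$. It follows that the dual basis element of a product with label $d$ has depth at most $d$. Take $\mathcal{Y}_s$ to consist of the dual basis elements belonging to $s$. Property (2) is dual to the triangularity above.
\end{proof}

\section{Truncation}\label{sec:trunc}

\subsection{The basis}
We need the following theorem of Feigin and Feigin \cite{FeiFei} on fusion products of $\mathfrak{sl}_2$-modules; see also \cite{ChaVen}.

\begin{thm}\label{thm:FF}
Let $c_1,\dots,c_n\geq 0$ and $L_i=\#\{a:c_a\geq i\}$. Filter $\CC[X_1,\dots,X_n]/(X_a^{c_a+1})$ by depth. The associated graded ring, as a quotient of the polynomial ring in the currents, depends only on the multiset $\{c_a\}$. Its character is
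\begin{align}
\sum_{r_1\geq r_2\geq\cdots\geq 0}\ \prod_{i\geq 1}X^{r_i}\tau^{r_i(L_i-r_i)}\qbin{L_i-r_{i+1}}{r_i-r_{i+1}}_{1/\tau}.
\label{eqn:FF}
\end{align}
Each piece of fixed depth is an $\mathfrak{sl}_2$-module, so \eqref{eqn:FF} is invariant under $X^i\mapsto X^{c_1+\cdots+c_n-i}$.
\end{thm}

View $\bar A^{\otimes n}$ as a quotient of $\CC[X_a,Y_a]$. It is bigraded by the total degrees $(i,j)$ in the $X_a$ and in the $Y_a$. Since $\dim\bar A=\sum_{j=0}^m(\ell-3j)=C$, it has dimension $C^n$. We have
\begin{align*}
\bar A^{\otimes n}=\bigoplus_{0\leq j_a\leq m}Y^{\mathbf j}\cdot\CC[X_1,\dots,X_n]/(X_a^{M-3j_a+1}).
\end{align*}
Let $s$ be a shape with $s_{m+1}=0$. By Theorem \ref{thm:FF} there is a set $\mathcal{X}_s$ of monomials in the currents $X[\varphi]$ that gives a basis of the summand indexed by $\mathbf j$, for \emph{every} $\mathbf j$ of shape $s$. Its generating function is \eqref{eqn:FF}, with $L_i=n-s_{b(i)}$ for $1\leq i\leq M$.

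Let $\mathcal{B}$ be the set of all products of an element of $\mathcal{Y}_s$ and an element of $\mathcal{X}_s$, for such $s$. Label each product by the sum of the two labels. The generating function of $\mathcal{B}$ is
\begin{align}
S_n(X,Y;\tau)=\sum_{r,s}\ \prod_{b=1}^mY^{s_b}\tau^{s_b(n-s_b)}\qbin{s_{b-1}}{s_b}_{1/\tau}\
\prod_{i=1}^MX^{r_i}\tau^{r_i(n-s_{b(i)}-r_i)}\qbin{n-s_{b(i)}-r_{i+1}}{r_i-r_{i+1}}_{1/\tau}.
\label{eqn:Sn}
\end{align}
The symmetry in Theorem \ref{thm:FF} gives
\begin{align}
S_n(X,Y;\tau)=X^{nM}S_n(X^{-1},YX^{-3};\tau).
\label{eqn:refl}
\end{align}

\begin{lem}
The set $\mathcal{B}$ is a basis of $\bar A^{\otimes n}$.
\end{lem}

\begin{proof}
It has $C^n$ elements. Given a linear relation among them, choose $s$ minimal among the shapes that occur, and project to the summands with $\mathbf j$ of shape $s$. By Lemma \ref{lem:Y}, only the terms belonging to $s$ survive. Since $\mathcal{X}_s$ is a basis of each of these summands, the coefficient of each element of $\mathcal{X}_s$ is a combination of $\mathcal{Y}_s$ whose component of shape $s$ is zero. By Lemma \ref{lem:Y} again, all these combinations are trivial.
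\end{proof}

\subsection{The sum of the labels}
To an element of bidegree $(i,j)$ with label $\varphi$ we attach two numbers:
\begin{align}
o=(n-1)(i+j)-\varphi,\qquad G=(n+1)i+(2n+1)j+\varphi=n(2i+3j)-o.
\label{eqn:G}
\end{align}
Put $C'=\frac16\binom{2\ell+5}{5}$.

\begin{lem}\label{lem:moment1}
We have
\begin{align}
\sum_{\mathcal{B}}G=n^2MC^n-\binom n2C^{n-2}\Big(C'-\big(\ell+\tfrac52\big)C^2\Big).
\label{eqn:moment}
\end{align}
\end{lem}

\begin{proof}
The mean of $2i+3j$ over the monomials of $\bar A$ is $M$, which accounts for the first term. It remains to sum $o$.

At $\tau=1$, a summand of \eqref{eqn:Sn} counts the words $(x^{i_a}y^{j_a})_{1\leq a\leq n}$ of non-zero monomials of $\bar A$ with $r_i=\#\{a:i_a\geq i\}$ and $s_b=\#\{a:j_a\geq b\}$. The mean of $o$ on this summand is
\begin{align*}
\sum_b\Big(s_b(s_b-1)+\tfrac12s_b(s_{b-1}-s_b)\Big)
+\sum_i\Big(r_i(r_i-1)+r_is_{b(i)}+\tfrac12(r_i-r_{i+1})(n-s_{b(i)}-r_i)\Big).
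\end{align*}
Each product here counts ordered pairs of distinct positions of the word, subject to a condition on the two letters alone. Hence $\sum_{\mathcal B}o=\binom n2C^{n-2}\Sigma$, where $\Sigma$ is the value of the sum for $n=2$.

Let $n=2$. Consider exponents $j\geq j'$ of $y$, and put $a=\ell-3j\leq a'=\ell-3j'$. The elements of $\mathcal{Y}_s$ have $o=2j'$ and $2j'+1$ if $j\neq j'$, and $o=2j'$ if $j=j'$. For $0\leq k<a$, the elements of $\mathcal{X}_s$ of depth $k$ form one $\mathfrak{sl}_2$-string, on which $o$ takes the values $0,1,\dots,a+a'-2-2k$. So the sum of $o$ over $\mathcal{X}_s$ is
\begin{align*}
\tfrac12aa'^2+\tfrac16a(a^2-1)-\tfrac12aa'.
\end{align*}
Each ordered pair of exponents thus contributes $\frac{2\ell}3aa'+\frac16a(a^2-a'^2-1)$ to $\Sigma$, with a further term $-\frac12a^2$ when $a=a'$.

Write $\Sigma=\frac{2\ell}{3}C^2+w(\ell)$ and $w(-1)=w(-2)=0$. Summing over the positive integers $a<\ell$ with $a\equiv\ell\pmod 3$, we have $\sum a=(\ell-1)(\ell-2)/6$ and $\sum a^3=(\ell^2(\ell-3)^2-4)/12$. Therefore
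\begin{align*}
w(\ell)-w(\ell-3)=-\frac{\ell^2}2-\frac\ell6+\frac13\sum a(a^2-\ell^2-1)=-\frac{\ell^4+15\ell^2+8}{36}.
\end{align*}
The polynomial $-C(C+3)(2\ell+3)/30$ satisfies the same recurrence and initial conditions, so it equals $w(\ell)$. Finally $C'=C(2\ell+3)(24C-3)/30$, and this gives $\Sigma=C'-(\ell+\frac52)C^2$.
\end{proof}

\section{A module for the rational Cherednik algebra}\label{sec:cher}

\subsection{The fat point}
Let $\mathfrak{i}=(\gamma_{\ell+1},\gamma_{\ell+2})$, and let $x,y$ have degrees $2,3$. Differentiating \eqref{eqn:gamma} gives
\begin{align*}
k\gamma_k=(2\kappa-k+2)x\gamma_{k-2}+(\ell-k+3)y\gamma_{k-3}.
\end{align*}
Hence $\gamma_k\in\mathfrak{i}$ for all $k>\ell$.

\begin{lem}\label{lem:initial}
Every monomial $x^iy^j$ with $i+3j\geq\ell$ is congruent modulo $\mathfrak{i}$ to a combination of monomials of the same degree with smaller powers of $y$. In particular $\dim A\leq C$.
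\end{lem}

\begin{proof}
Index the monomials of degree $d$ by $t=i+j$. This is at least $t_0=\lceil d/3\rceil$, and it increases as $j$ decreases. The condition $i+3j\geq\ell$ says that $t\leq(2d-\ell)/3$. Let $N$ be the number of monomials satisfying it. Since $3\nmid\ell$, either $N=0$ or $N\leq\lceil(d-\ell)/3\rceil$.

For $0\leq e<N$, the coefficient of the negative power $u^{\ell+3e-d}$ in $(u^3+xu+y)^{\kappa+e}$ lies in $\mathfrak{i}$. It equals
\begin{align*}
\sum_{2i+3j=d}(\kappa+e)(\kappa+e-1)\cdots(\kappa+e-t+1)\frac{x^iy^j}{i!\,j!}.
\end{align*}
Consider the $N\times N$ matrix of these falling factorials, with $t_0\leq t<t_0+N$. The first $t_0$ factors are constant along each row, and they are non-zero because $\kappa\notin\ZZ$. Removing them leaves a matrix equivalent to a Vandermonde matrix. So we can solve for the first $N$ monomials.
\end{proof}

\subsection{The module}
Let $L$ be the irreducible quotient of the polynomial representation $\CC[\zeta_1,\dots,\zeta_{3n}]$ of the rational Cherednik algebra of $S_{3n}$ at the parameter $\kappa$. The submodule being factored out is an $S_{3n}$-stable homogeneous ideal. So $\mathcal{A}=L^{S_{3n}}$ is a graded ring, generated by the coefficients of $E(u)=\prod_i(u-\zeta_i)$.

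We write $\ps_k$, $h_k$ and $s_\nu$ for the usual symmetric functions, and $\ct(\nu)$ for the sum of the contents of $\nu$. We write $\Res$ for the coefficient of $u^{-1}$ at infinity.

\begin{thm}\label{thm:EGL}
\begin{enumerate}
\item (Dunkl; see \cite{ChmEti}.) The polynomials $f_i=\Res E(u)^\kappa/(u-\zeta_i)$ are singular vectors, and so vanish in $L$.
\item (\cite[Theorem 1.2]{EGL}.) The module $L$ is Cohen--Macaulay over $\CC[\zeta_1,\dots,\zeta_{3n}]$.
\item (\cite[Theorem 1.4]{EGL}.) If $h_n[\ps_3]=\sum_\nu c^\nu s_\nu$, then $[L]=\sum_\nu c^\nu[M(\nu)]$, where $M(\nu)$ is the standard module. Consequently
\begin{align}
\Hilb\mathcal{A}=\sum_{\nu\vdash 3n}c^\nu q^{\kappa(\binom{3n}2-\ct(\nu))}s_\nu(1,q,q^2,\dots).
\label{eqn:EGL}
\end{align}
\end{enumerate}
\end{thm}

Integration by parts gives, for $k\geq1$,
\begin{align*}
\sum_i\zeta_i^kf_i=-\Big(\frac k\kappa+3n\Big)\Res u^{k-1}E^\kappa-\sum_{1\leq j<k}\ps_j(\zeta)\Res u^{k-1-j}E^\kappa.
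\end{align*}
By induction on $k$, the series $E(u)^\kappa$ is a polynomial in $u$ over $\mathcal{A}$.

Define $\Pi_n(q)=(q)_n\Hilb\mathcal{A}$.

\begin{lem}\label{lem:moment2}
We have $\Pi_n(1)=C^n$, and $\Pi_n'(1)$ equals the right-hand side of \eqref{eqn:moment}.
\end{lem}

\begin{proof}
The cut-and-join operator
\begin{align*}
\mathcal{K}=\frac12\sum_{i,j\geq1}\Big((i+j)\ps_i\ps_j\frac{\partial}{\partial \ps_{i+j}}+ij\,\ps_{i+j}\frac{\partial^2}{\partial \ps_i\partial \ps_j}\Big)
\end{align*}
satisfies $\mathcal{K}s_\nu=\ct(\nu)s_\nu$. Put $q=e^{-\hbar}$. Let $\Phi(f)$ be the value of $e^{\kappa\hbar\mathcal{K}}f$ at $\ps_k=1/(2\sinh(k\hbar/2))$. Then
\begin{align*}
\Hilb\mathcal{A}=q^{\kappa\binom{3n}2-3n/2}\,\Phi(h_n[\ps_3]).
\end{align*}
In the variables $\hbar \ps_k$, the operator $\hbar\mathcal{K}$ is a derivation independent of $\hbar$, plus $O(\hbar^2)$. The point of evaluation is $\hbar \ps_k=1/k+O(\hbar^2)$. Hence there are constants $\phi_k$ with
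\begin{align*}
\Phi(\ps_{k_1}\cdots \ps_{k_t})=\hbar^{-t}\big(\phi_{k_1}\cdots\phi_{k_t}+O(\hbar^2)\big).
\end{align*}
To find them, expand $\ps_k$ in hooks and use the $q$-binomial theorem:
\begin{align*}
\sum_{b=0}^{k-1}(-1)^bq^{\kappa kb}s_{(k-b,1^b)}(1,q,\dots)=\frac{(q^{\kappa k+1})_{k-1}}{(1-q^k)(q)_{k-1}}.
\end{align*}
So $\phi_3=C$ and $\phi_6=C'$.

Up to terms with at most $n-2$ factors, $h_n[\ps_3]$ equals $\ps_3^n/n!+\ps_3^{n-2}\ps_6/(2(n-2)!)$; the second term is absent if $n=1$. Also $(q)_n=n!\,\hbar^nq^{n(n+1)/4}(1+O(\hbar^2))$. Collecting the powers of $q$, we obtain
\begin{align*}
\Pi_n(q)=q^{n^2M+\binom n2(\ell+\frac52)}\Big(C^n+\binom n2C^{n-2}C'\hbar+O(\hbar^2)\Big).
\end{align*}
Both claims follow.
\end{proof}

\subsection{A fibre}
Let $g(u)$ be the polynomial part of $E(u)^{1/3}$. It is monic of degree $n$, and
\begin{align*}
E(u)=g(u)^3+\mathbf{x}(u)g(u)+\mathbf{y}(u)
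\end{align*}
for unique polynomials $\mathbf{x},\mathbf{y}$ of degree less than $n$.

At a point of $\operatorname{Spec}\mathcal{A}$, the polynomial $E^\ell$ is a cube, so $E=g^3$. Thus the coefficients of $\mathbf{x}$ and $\mathbf{y}$ are nilpotent, and $\mathcal{A}$ is finite over the ring generated by the $n$ non-leading coefficients of $g$. These have degrees $1,\dots,n$, and $\mathcal{A}$ has dimension $n$ by Lemma \ref{lem:moment2}. By Theorem \ref{thm:EGL}(2), $\mathcal{A}$ is free over this ring. The degrees of a homogeneous basis have generating function $\Pi_n(q)$.

Let $B$ be the quotient of $\mathcal{A}$ obtained by setting $g(u)=\prod_a(u-z_a)$. It has dimension $C^n$. Let $B_{\leq d}$ be the image of the elements of degree at most $d$. By freeness,
\begin{align}
\sum_d q^d\dim(B_{\leq d}/B_{\leq d-1})=\Pi_n(q).
\label{eqn:Bfilt}
\end{align}
The ring $B$ is generated by the nilpotent elements $X_a=\mathbf{x}(z_a)/g'(z_a)$ and $Y_a=\mathbf{y}(z_a)/g'(z_a)$. The currents $X[\varphi]$ and $Y[\varphi]$ are the coefficients of $u^{-\varphi-1}$ in $\mathbf{x}/g$ and $\mathbf{y}/g$. These have degrees $n+1+\varphi$ and $2n+1+\varphi$ in $\mathcal{A}$. Therefore an element of bidegree $(i,j)$ and depth at most $\varphi$ lies in $B_{\leq G}$, with $G$ as in \eqref{eqn:G}.

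\begin{lem}\label{lem:transfer}
Bihomogeneous polynomials in the $X_a,Y_a$ that form a basis of $\bar A^{\otimes n}$ also form a basis of $B$.
\end{lem}

\begin{proof}
Write $B=\CC[X_a,Y_a]/\mathfrak{b}$. The \emph{leading component} of a polynomial is its bihomogeneous component for which $2i+3j$ is smallest and, subject to this, $j$ is largest. The leading components of elements of $\mathfrak{b}$ span an ideal $\mathfrak{b}_0$. Since $\mathfrak{b}$ contains all monomials of large degree, $\mathfrak{b}_0$ has codimension $\dim B=C^n$.

Over $B$ we have
\begin{align*}
E^\kappa=\sum_k\gamma_k(\mathbf{x}(u),\mathbf{y}(u))\,g(u)^{\ell-k},
\end{align*}
and the sum is finite by nilpotency. This rational function is a polynomial, so for $e\geq1$ the coefficient of $(u-z_a)^{-e}$ vanishes. The part of that coefficient with smallest $2i+3j$ is $\gamma_{\ell+e}(\mathbf{x}(z_a),\mathbf{y}(z_a))/g'(z_a)^e$.

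By Lemma \ref{lem:initial}, $\mathfrak{b}_0$ therefore contains $X_a^iY_a^j$ whenever $i+3j\geq\ell$. Comparing codimensions, $\mathfrak{b}_0$ is the defining ideal of $\bar A^{\otimes n}$. The leading component of a linear relation in $B$ among the given polynomials would then be a linear relation in $\bar A^{\otimes n}$.
\end{proof}

\section{The sum-product identities}\label{sec:sumprod}

\begin{prop}\label{prop:key}
We have $S_n(q^{n+1},q^{2n+1};q)=\Pi_n(q)$. Moreover, $S_n(X,Y;\tau)$ is the character of the associated graded of $\bar A^{\otimes n}$ for the depth filtration.
\end{prop}

\begin{proof}
Take any bihomogeneous basis of $\bar A^{\otimes n}$, labelled by upper bounds for the depths. By Lemma \ref{lem:transfer}, at most $\dim B_{\leq d}$ of its elements have $G\leq d$, for every $d$. By \eqref{eqn:Bfilt}, it follows that $\sum G\geq\Pi_n'(1)$, and that equality forces $\sum q^G=\Pi_n(q)$. For $\mathcal{B}$, equality holds by Lemmas \ref{lem:moment1} and \ref{lem:moment2}. This proves the first claim.

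Now take a bihomogeneous basis adapted to the depth filtration. In each bidegree its depths, in increasing order, are termwise at most the labels of $\mathcal{B}$. Its sum $\sum G$ cannot be smaller than $\Pi_n'(1)$, so they are equal.
\end{proof}

Define $P_n(q)=S_n(q^{n+1},q^{n+2};q^{-1})=\sum_{\mathcal B}q^{2i+3j+o}$. Explicitly,
\begin{align}
P_n(q)=\sum_{r,s}\ \prod_{b=1}^mq^{s_b^2+2s_b}\qbin{s_{b-1}}{s_b}\ \prod_{i=1}^Mq^{r_i^2+r_i+r_is_{b(i)}}\qbin{n-s_{b(i)}-r_{i+1}}{r_i-r_{i+1}}.
\label{eqn:Pn}
\end{align}
Let $\rho=(1,0,-1)$. For $v\in\ZZ^3$ with $v_1+v_2+v_3=0$, put $\epsilon(v)=\sgn\sigma$ if $v\equiv\sigma\rho\pmod 3$ for some $\sigma\in S_3$. Put $\epsilon(v)=0$ otherwise.

\begin{thm}\label{thm:finite}
We have
\begin{align}
P_n(q)=(q)_n\sum_{v_1+v_2+v_3=0}\frac{\epsilon(v)\,q^{p(|v|^2-2)/6+2-v_1+v_3}}{(q)_{n+1+v_1}(q)_{n+1+v_2}(q)_{n+1+v_3}}.
\label{eqn:finite}
\end{align}
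\end{thm}

\begin{proof}
By \eqref{eqn:refl} and Proposition \ref{prop:key},
\begin{align*}
P_n(q)=q^{Mn(n+1)}S_n(q^{-n-1},q^{-2n-1};q^{-1})=q^{Mn(n+1)}\Pi_n(q^{-1}).
\end{align*}
The hook formula is $s_\nu(1,q,\dots)=q^{\mathrm{n}(\nu)}/\prod_h(1-q^h)$, where $\mathrm{n}(\nu)=\sum(i-1)\nu_i$ and $h$ runs over the hook lengths. Replacing $q$ by $q^{-1}$ multiplies it by $(-q)^{3n}q^{\ct(\nu)}$. Substituting into \eqref{eqn:EGL}, and using $\ct(n,n,n)=3n(n-3)/2$, we get
\begin{align*}
P_n(q)=(q)_n\sum_\nu c^\nu\,\frac{q^{\frac p3(\ct(\nu)-\ct(n,n,n))+\mathrm{n}(\nu)-3n}}{\prod_h(1-q^h)}.
\end{align*}
By Littlewood's rule \cite[Chapter I]{Mac-book}, $c^\nu\neq0$ only if $\nu$ has empty $3$-core and each member of its $3$-quotient has at most one row. So $\nu$ has at most three rows.

Put $v_i=\nu_i-n+2-i$. Multiplying $h_n(u_1^3,u_2^3,u_3^3)$ by the Vandermonde determinant shows that $c^\nu=\epsilon(v)$. Further,
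\begin{align*}
\ct(\nu)-\ct(n,n,n)=\frac{|v|^2-2}2,\qquad \mathrm{n}(\nu)-3n=2-v_1+v_3,\qquad
\frac1{\prod_h(1-q^h)}=\frac{\prod_{i<j}(1-q^{v_i-v_j})}{\prod_i(q)_{n+1+v_i}}.
\end{align*}
Expanding the last numerator by the Weyl denominator formula removes the restriction $v_1>v_2>v_3$ and gives \eqref{eqn:finite}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:identity}]
Let $n\to\infty$. Then \eqref{eqn:Pn} tends to the left-hand side of \eqref{eqn:identity}. By the $\mathrm{A}_2$ Macdonald identity \cite{Mac-eta},
\begin{align*}
\sum_v\epsilon(v)q^{p(|v|^2-2)/6+2-v_1+v_3}=(q^p;q^p)_\infty^2\,\theta(q,q,q^2;q^p).
\end{align*}
So \eqref{eqn:finite} tends to $\chi_p$.
\end{proof}

\section{Arc spaces and the $\mathcal{W}_3$ algebra}\label{sec:W3}

\subsection{The upper bound}
Inequalities between series are meant coefficientwise.

\begin{prop}\label{prop:upper}
We have $\Hilb J(A)\leq\Hilb J(\bar A)\leq\chi_p$.
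\end{prop}

\begin{proof}
By Lemma \ref{lem:initial}, every defining relation of $J(\bar A)$ is the part of highest degree in the $y_k$ of a relation of $J(A)$. This gives the first inequality.

For the second, write $x(t),y(t)$ for the universal arc over $J(\bar A)$, and let $g(u)=\prod_a(u-z_a)$. The assignment
\begin{align*}
X_a\mapsto x(\varepsilon z_a)/g'(z_a),\qquad Y_a\mapsto y(\varepsilon z_a)/g'(z_a)
\end{align*}
defines a homomorphism $\bar A^{\otimes n}\to J(\bar A)[[\varepsilon]]$. The sum $\sum_az_a^k/g'(z_a)$ is $0$ for $0\leq k<n-1$ and $1$ for $k=n-1$. So, for $0\leq\varphi<n$,
\begin{align*}
X[\varphi]\mapsto\varepsilon^{n-1-\varphi}\big(x_{n-1-\varphi}+O(\varepsilon)\big),\qquad
Y[\varphi]\mapsto\varepsilon^{n-1-\varphi}\big(y_{n-1-\varphi}+O(\varepsilon)\big).
\end{align*}
Apply the homomorphism to a bihomogeneous relation among these currents, and extract the lowest power of $\varepsilon$. We find that the part of greatest depth is a relation among the $x_{n-1-\varphi}$ and $y_{n-1-\varphi}$.

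Hence the subalgebra generated by the $x_k,y_k$ with $k<n$ is a quotient of the associated graded of $\bar A^{\otimes n}$. An element of bidegree $(i,j)$ and depth $\varphi$ goes to weight $2i+3j+o$. By Proposition \ref{prop:key}, the Hilbert series of this subalgebra is at most $P_n(q)$. Now let $n\to\infty$.
\end{proof}

\subsection{The $C_2$-algebra}
Let $p\geq7$. Let $\tilde V$ be the universal $\mathcal{W}_3$ algebra of central charge $c=2-8\ell^2/p$, and let $V=\tilde V/I$ be its simple quotient. Put $\beta=16/(22+5c)$. We use the following standard facts; see \cite{BouSch}.

The ordered monomials in the modes $L_{-2-k}$ and $W_{-3-k}$, $k\geq0$, give a basis of $\tilde V$. Besides the Virasoro relations, we have
\begin{align*}
[L_a,W_b]=(2a-b)W_{a+b},\qquad [W_a,W_b]\equiv\beta(a-b)\sum_k{:}L_kL_{a+b-k}{:},
\end{align*}
the second modulo $L_{a+b}$ and scalars.

Next, let $\lambda\in\CC^3$ satisfy
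\begin{align}
\lambda_1+\lambda_2+\lambda_3=0,\qquad \lambda_1-\lambda_2+\kappa,\ \lambda_2-\lambda_3+\kappa,\ \lambda_3-\lambda_1+\kappa\in\ZZ_{\geq0}.
\label{eqn:weights}
\end{align}
Then $V$ has a highest weight module on whose highest weight vector
\begin{align}
L_0=\frac{3}{2p}\big(|\lambda|^2-2\kappa^2\big),\qquad W_0=\sqrt{3\beta}\,\Big(\frac3p\Big)^{3/2}\lambda_1\lambda_2\lambda_3.
\label{eqn:hw}
\end{align}
That these modules factor through $V$ is proved in \cite{Ara-rat}.

\begin{prop}\label{prop:C2}
The algebra $R_V$ is a quotient of $A$.
\end{prop}

\begin{proof}
\emph{Step 1: symbols of modes.} Let $\tilde V_{\leq d}$ be spanned by the monomials having $i$ modes of $L$ and $j$ modes of $W$, with $2i+3j\leq d$. The associated graded is $\CC[x_k,y_k]$, where $x_k$ and $y_k$ are the symbols of $L_{-2-k}$ and $W_{-3-k}$. On each weight space this is Li's filtration, reindexed \cite{Ara-C2}, and $R_{\tilde V}=\CC[x_0,y_0]$.

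Induction on the length of a monomial shows that, for $e\geq-1$, the mode $L_e$ preserves $\tilde V_{\leq d}$, and that, for $e\geq -2$, the mode $W_e$ maps it into $\tilde V_{\leq d+1}$. By the commutation relations, they induce the derivations
\begin{align*}
\bar L_e&:\ x_k\mapsto(e+2+k)x_{k-e},& y_k&\mapsto(2e+3+k)y_{k-e},\\
\bar W_e&:\ x_k\mapsto(e+4+2k)y_{k-e-1},& y_k&\mapsto\beta(e+3+k)\sum_{a+b=k-e-1}x_ax_b.
\end{align*}
Variables with negative subscripts are zero.

\emph{Step 2: the first null vector has no derivatives in its symbol.} Comparing $\chi_p$ with the character $1/((q^2)_\infty(q^3)_\infty)$ of $\tilde V$, we see that $I$ begins in weight $\ell+1$, where it is spanned by one vector $\omega$. This vector is killed by $L_e$ and $W_e$ for $e\geq1$, and it is an eigenvector of $W_0$. So its symbol $f\neq0$ is killed by $\bar L_k$ and $\bar W_{k-1}$ for all $k\geq1$.

Suppose that the largest subscript occurring in $f$ is $k\geq1$. Then these two equations read
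\begin{align*}
2x_0\frac{\partial f}{\partial x_k}+3y_0\frac{\partial f}{\partial y_k}=0,\qquad
3y_0\frac{\partial f}{\partial x_k}+2\beta x_0^2\frac{\partial f}{\partial y_k}=0.
\end{align*}
Their determinant $4\beta x_0^3-9y_0^2$ is non-zero, so $f$ does not involve $x_k$ or $y_k$. This is a contradiction. Hence $f\in\CC[x_0,y_0]$.

\emph{Step 3: identifying the symbol.} Write $\prod_i(u-\lambda_i)=u^3+xu+y$. Rescale $x_0,y_0$ so that, in \eqref{eqn:hw}, they correspond to $x,y$ up to an additive constant. The zero mode of $\omega$ acts on a highest weight vector by a polynomial in $x,y$ whose top homogeneous part is $f$. This polynomial vanishes on the set $Z\subset\CC^2$ of pairs $(x,y)$ arising from \eqref{eqn:weights}.

There are $3C$ solutions of \eqref{eqn:weights}. Since $2\kappa\notin\ZZ$, an odd permutation of a solution is never a solution. So $|Z|\geq C$. The ideal $\mathfrak{z}$ of top homogeneous parts of polynomials vanishing on $Z$ therefore has codimension at least $C$.

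Now consider
\begin{align*}
\prod_{i=1}^3\frac{\Gamma(u-\lambda_i+\frac{1+\kappa}2)}{\Gamma(u-\lambda_i+\frac{1-\kappa}2)}.
\end{align*}
In its asymptotic expansion at $u=+\infty$, the coefficient of $u^{\ell-k}$ is a symmetric polynomial in $\lambda$ with top homogeneous part $\gamma_k(x,y)$. Under \eqref{eqn:weights} the product is a polynomial in $u$, as one sees by pairing the numerator $i+1$ with the denominator $i$, cyclically. Thus $\mathfrak{i}\subseteq\mathfrak{z}$, and Lemma \ref{lem:initial} gives $\mathfrak{i}=\mathfrak{z}$. So $f$ is a non-zero multiple of $\gamma_{\ell+1}$.

\emph{Step 4: the second relation.} The image of $W_{-1}\omega$ in $R_{\tilde V}$ is $\bar W_{-1}f$. After our rescaling, $\bar W_{-1}$ acts on $\CC[x,y]$ as a non-zero multiple of $D=3y\partial_x-\frac23x^2\partial_y$. For $E=u^3+xu+y$ we have $DE=3uE-(u^2+\frac23x)\partial_uE$. Applying this to \eqref{eqn:gamma} gives
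\begin{align*}
D\gamma_k=(k+1)\gamma_{k+1}-\tfrac23(\ell+1-k)x\gamma_{k-1}.
\end{align*}
In particular $D\gamma_{\ell+1}=(\ell+2)\gamma_{\ell+2}$. So both generators of $\mathfrak{i}$ vanish in $R_V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:C2} and \eqref{eqn:surj}, there are surjections $J(A)\to J(R_V)\to\gr V$. With Proposition \ref{prop:upper}, they give
\begin{align*}
\chi_p=\Hilb\gr V\leq\Hilb J(R_V)\leq\Hilb J(A)\leq\Hilb J(\bar A)\leq\chi_p.
\end{align*}
So all these series are equal, and both surjections are isomorphisms. Restricting the first to the subalgebras generated by $x_0,y_0$ gives $A\cong R_V$.
\end{proof}

\section{On higher ranks}

We have not proved classical freeness of $\mathcal{W}_r(r,p)$ for general $r$. Nor have we addressed the Macdonald index part of the conjecture in \cite{KLS}.

The ring $\mathcal{A}$ and the expansion in Lemma \ref{lem:moment2} make sense in every rank. The step special to $r=3$ is the construction of $\mathcal{B}$. It uses the fact that $\bar A$ consists of one $\mathfrak{sl}_2$-string for each power of $y$. For $r\geq4$ we do not know a basis whose labels have the required sum, and finding one appears to be the main obstacle.

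\end{document}
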